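\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dg}{^\circ}

\begin{document}

\title{Acute triangulations of point sets in space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that any $n$ points in three-dimensional space are among the vertices of a triangulation with $O(n)$ tetrahedra, all of whose dihedral angles are acute. The same method tiles space with tetrahedra that follow any prescribed Lipschitz size function, with angles bounded away from $90\dg$ by an absolute constant. When no extra vertices are allowed, we show that a point set has at most one acute triangulation, and that it can be found in cubic time.
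\end{abstract}

\section{Problem definition}

Acute triangulations of planar point sets are well understood. If no vertices may be added, the Delaunay triangulation is the only candidate. If vertices may be added, linearly many always suffice~\cite{BEG}. Eppstein, Sullivan and \"Ung\"or~\cite{ESU} showed that space can be tiled with acute tetrahedra, and asked how to treat point sets in three dimensions, both without and with added vertices.

\begin{definition}
A tetrahedron is \emph{acute} if its six dihedral angles are less than $90\dg$, and \emph{$\delta$-acute} if they are at most $90\dg-\delta$. The same words apply to a triangulation made of such tetrahedra. Triangulations are always face-to-face and locally finite.
\end{definition}

\begin{problem}\label{p:exact}
Given a finite set $X\subset\R^3$, find an acute triangulation of its convex hull with vertex set $X$, if there is one.
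\end{problem}

\begin{problem}\label{p:steiner}
Given $n$ points in $\R^3$, find an acute triangulation of a convex polytope that has these points among its vertices. How many tetrahedra are needed?
\end{problem}

We solve Problem~\ref{p:exact} in $O(|X|^3)$ time and show that the solution is unique (Theorem~\ref{t:unique}). Our main result is that Problem~\ref{p:steiner} always has a solution with $O(n)$ tetrahedra (Theorem~\ref{t:linear}). Most of the work goes into the following question, which Theorem~\ref{t:graded} answers affirmatively.

\begin{problem}\label{p:graded}
Given a positive Lipschitz function $s$ on $\R^3$, can space be tiled with acute tetrahedra whose size near each point $x$ is proportional to $s(x)$?
\end{problem}

Sections~\ref{s:mot} and~\ref{s:back} give motivation and earlier work. Section~\ref{s:tet} develops tests for acuteness and solves Problem~\ref{p:exact}. The constructions are in Section~\ref{s:cons}, and Section~\ref{s:eval} assesses them.

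\section{Motivation}\label{s:mot}

On an acute mesh, every edge has positive weight in the finite element Laplacian. This sign condition underlies discrete maximum principles~\cite{CR}. Acute meshes are also the input required by the original tent-pitching algorithm for space-time meshing~\cite{US}.

In such applications, elements must be small in some places and should be large elsewhere. A periodic tiling does not allow this, since it imposes the smallest size everywhere. Nor can one simply deform a periodic tiling to fit, because the only angle-preserving maps of space are M\"obius transformations. We want to know whether acuteness is compatible with local refinement, and how many extra elements it costs.

\section{Background}\label{s:back}

\subsection{Acute and nonobtuse triangulations}

Bern, Eppstein and Gilbert~\cite{BEG} used quadtrees to give two kinds of acute triangulation of a planar point set. One has uniformly good angles and is within a constant factor of the smallest such mesh. The other has linear size, and is obtained by treating tight clusters of points separately. We obtain both kinds in space, and we borrow their clustering idea.

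In space, Bern, Chew, Eppstein and Ruppert~\cite{BCER} triangulated $n$ points with $O(n^2)$ \emph{nonobtuse} tetrahedra. They also showed that no bound in terms of $n$ is possible for $\delta$-acute tetrahedra with $\delta$ fixed. After the tilings of space and of a slab in~\cite{ESU}, acute triangulations were found with computer assistance for the cube~\cite{VHZG,KPP} and the other Platonic solids~\cite{KPP}. Problem~\ref{p:graded} has a negative answer in all higher dimensions: for $d\ge4$, no triangulation of $\R^d$ has its dihedral angles at most $90\dg-\delta$~\cite{KPP}.

\subsection{Facts we use}

Three facts come from~\cite{ESU}. In an acute tetrahedron, the foot of each altitude is interior to the opposite face. Each face angle of such a tetrahedron is smaller than the opposite dihedral angle at the same vertex. An acute triangulation of a convex planar region is the unique Delaunay triangulation of its vertices.

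The three dihedral angles at a vertex sum to more than $180\dg$. Hence all face angles and dihedral angles of a $\delta$-acute tetrahedron lie in $[2\delta,90\dg-\delta]$. These shapes form a compact family, and they stay acute if the vertices move by a small enough fraction of the diameter.

We also use the standard gluing criterion (see \cite[Section 4.5]{DRS}). A locally finite family of tetrahedra triangulates a convex polytope, or all of space, if each triangle not on the boundary belongs to exactly two tetrahedra, lying on opposite sides of it, and some generic point is covered exactly once.

\section{Acute Tetrahedra}\label{s:tet}

\subsection{Acuteness tests}

\begin{lemma}\label{l:test}
\begin{enumerate}
\item[(a)] Let the apex of a tetrahedron lie at height $k$ over an interior point $o$ of its base. The tetrahedron is acute if and only if $k^2\cos A>pq$ at each corner of the base, where $A$ is the angle there and $p,q$ are the distances from $o$ to the two adjacent sides.
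\item[(b)] Let the segment $xx'$ cross the plane of a triangle $oyz$ perpendicularly at $o$. Then $xx'yz$ is acute if and only if $oyz$ is acute and $|ox|\,|ox'|<d^2$, where $d$ is the distance from $o$ to the line $yz$.
\item[(c)] Split the vertices of a tetrahedron into two groups, each a point, a segment, or a triangle with angles at most $90\dg-\delta$. Suppose all edges between the groups have the same length $L$. If both groups have diameter at most $c(\delta)L$, for a suitable $c(\delta)>0$, the tetrahedron is acute.
\end{enumerate}
\end{lemma}

\begin{proof}
A tetrahedron is acute when its outward normals have negative inner products. In (a), the normals are $(0,-1)$ and $(k\nu_i,p_i)$, where $\nu_i$ are the outward unit normals of the sides of the base and $p_i$ are their distances from $o$. In (b), they are the normals to $oy$ and $oz$ in the plane of the triangle, together with $(\nu/d,1/|ox|)$ and $(\nu/d,-1/|ox'|)$, where $\nu$ is the unit normal to $yz$. Part (c) follows from (a) with $o$ the circumcenter, or from (b) with $o$ the midpoint of a segment.
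\end{proof}

\subsection{Uniqueness of acute triangulations}

An acute triangulation in space need not be Delaunay~\cite{ESU}. Its edges nevertheless behave as they do in the plane. Call $xy$ a \emph{Gabriel edge} of $X$ if $(x-w)\cdot(y-w)>0$ for every other point $w\in X$.

\begin{lemma}\label{l:gabriel}
Every edge of an acute triangulation of a convex polytope is a Gabriel edge of the vertex set.
\end{lemma}

\begin{proof}
Suppose a vertex $w$ violates the condition for some edge. Among edges not containing $w$, choose $xy$ to minimize $(x-w)\cdot(y-w)$. The segment from the midpoint of $xy$ toward $w$ starts in a tetrahedron $xyzz'$. So the barycentric coordinates of $w$ at $z$ and $z'$ are nonnegative. The faces are acute, so $w$ is neither $z$ nor $z'$, and it lies outside this tetrahedron. We may therefore assume that its coordinate at $x$ is negative.

Let $x'$ be the foot of the altitude from $x$. Then $(x-x')\cdot(y-w)>0$. Since $x'$ lies in the triangle $yzz'$, some vertex $v$ of that triangle satisfies
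\[
(v-w)\cdot(y-w)<(x-w)\cdot(y-w)\le0 .
\]
Thus $v\neq y$, and the edge $vy$ contradicts our choice.
\end{proof}

\begin{lemma}\label{l:apex}
Let $a,b,c\in X$. On each side of the triangle $abc$ there is at most one $d\in X$ such that $abcd$ is acute and all its edges are Gabriel edges.
\end{lemma}

\begin{proof}
Suppose $d$ and $e$ both qualify. At each of $a,b,c$, the barycentric coordinate of $d$ in $abce$ has the opposite sign to that of $e$ in $abcd$. After renaming, we may assume that the coordinates of $d$ at $b$ and $c$ are nonpositive. Apply a similarity so that, in $\R^2\times\R$,
\[
a=(0,0),\quad e=(0,1),\quad b=(B,z_b),\quad c=(C,z_c),\quad d=(-D,z).
\]
Then $D$ lies in the cone spanned by $B$ and $C$.

Define $g,g'\in\R^2$ by $g\cdot B=z_b$, $g\cdot C=z_c$, $g'\cdot B=1-z_b$ and $g'\cdot C=1-z_c$. The barycentric coordinates of $abce$ at $e$ and $a$ have gradients $(-g,1)$ and $(-g',-1)$. The gradients at $b$ and $c$ are horizontal and form the basis dual to $B,C$. Acuteness of $abce$ therefore gives $g\cdot g'<1$ and puts $g'$ in the cone of $B$ and $C$. It also gives $B\cdot C>0$ and $0<z_b<1$.

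The edges $bd$ and $cd$ subtend acute angles at $a$ and at $e$. This says that $zg-D$ and $(1-z)g'-D$ have positive inner products with both $B$ and $C$. Since $D\cdot B\ge0$, we get $0<z<1$. Pairing the first vector with $g'$ and the second with $D$ gives
\[
z>z\,g\cdot g'>D\cdot g',\qquad (1-z)\,D\cdot g'\ge|D|^2 .
\]
Hence $(a-d)\cdot(e-d)=|D|^2-z(1-z)<0$, and $ae$ is not a Gabriel edge.
\end{proof}

\begin{theorem}\label{t:unique}
A set $X$ of $n$ points spanning $\R^3$ is the vertex set of at most one acute triangulation of its convex hull. With $O(n^3)$ arithmetic operations we can find it or decide that none exists.
\end{theorem}

\begin{proof}
On each facet of the hull, an acute triangulation must restrict to the planar Delaunay triangulation of the points in that facet. By Lemmas~\ref{l:gabriel} and~\ref{l:apex}, a triangle determines the tetrahedron on each side of it. So the boundary determines everything.

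To compute it, list the Gabriel edges in $O(n^3)$ time and grow inward from the boundary, spending $O(n)$ time to find each apex. A triangulation has fewer than $n^2$ tetrahedra, so we stop if this number is exceeded or an apex is missing. Otherwise we check the gluing criterion, and that every point was used.
\end{proof}

\section{Constructions for Acute Triangulations}\label{s:cons}

We first show that any two planar acute triangulations with bounded shapes and sizes can be joined by an acute triangulation of a slab. We then bend such slabs, and cut space into bent slabs and balls.

\subsection{Planar triangulations}

Let $T(\theta)$ be the isosceles triangle with unit legs and apex angle $\theta$. For $0<\alpha\le50\dg$, call an angle \emph{$\alpha$-divisible} if it is an integer multiple of some $\theta\in[\alpha,75\dg]$.

Nearly equilateral triangulations with vertices of degrees five, six and seven go back to Gerver~\cite{Ger} and to Colin de Verdi\`ere and Marin~\cite{CM}; see also Bishop~\cite{Bis}. We need to control lengths as well as angles. We do so with dislocations, which are the familiar means by which a crystal absorbs strain.

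\begin{lemma}\label{l:planar}
Let $\mathcal P$ be a compact family of convex polygons with $\alpha$-divisible angles, and let $\eps>0$. The following holds for all large $N$. Enlarge a member of $\mathcal P$ by the factor $N$ to get $P$. Divide each side of $P$ into an even number of equal segments, this number being within $3$ of the length of the side. Then $P$ has a triangulation with exactly these boundary edges, in which each triangle has side lengths within $\eps$ of those of some $T(\theta)$ with $\theta\in[\alpha,75\dg]$.

If the divided polygon is symmetric in a line, or in two perpendicular lines, the triangulation can be given the same symmetry, with a vertex where the two lines cross.
\end{lemma}

\begin{proof}
It suffices to achieve error $O(\eps)$ for small $\eps$. Let $\Lambda$ be the unit triangular lattice, so that the torus $\R^2/\Lambda$ consists of two equilateral triangles. Let $\mathcal A$ be the compact set of orientation-preserving linear maps that send a congruent copy of an allowed $T(\theta)$ to a lattice triangle. Moving $\theta$ to $60\dg$ joins any member of $\mathcal A$ to a rotation, and we can do this while fixing the map on one leg.

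Suppose $u$ is a Lipschitz map from a planar region to the torus, whose derivative on each disk of radius $10$ stays within $O(\eps)$ of one member of $\mathcal A$. Then $u$ is a local homeomorphism. Pulling back the two triangles and straightening their edges gives correctly oriented triangles of the required shapes. The same is true if the derivative jumps across a segment that $u$ maps into a lattice line. We construct such a map on $P$ outside some disks, which are filled separately. It will be defined only up to the six rotations of $\Lambda$, and these do not affect the triangles.

\medskip\noindent\emph{Step 1: one dislocation.}
We claim there is a constant $K$ with the following property. For each $A\in\mathcal A$ and each unit vector $b\in\Lambda$, the triangulation defined for $|x|\ge K$ by
\begin{equation}\label{e:core}
u(x)=Ax+\frac{\arg x}{2\pi}\,b
\end{equation}
extends across the disk with triangles of the required shapes.

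Take a unit segment $pq$. Above it erect a half-infinite strip of unit rhombi, with angle $75\dg$ at $p$, and reflect this strip in the line $pq$. There remain a wedge of $210\dg$ at $p$ and one of $150\dg$ at $q$. Trisect both wedges and fill the six sectors with unit rhombi. Cutting all rhombi along their short diagonals triangulates the plane by copies of $T(75\dg)$, $T(70\dg)$ and $T(50\dg)$. The vertex $p$ has degree five, and $q$ has degree seven.

Slit the plane along $pq$ and along one trisecting ray. For $0\le\lambda\le1$, lay out the eight pieces again, edge to edge, using unit rhombi with angles $(60+15\lambda)\dg$, $(60+10\lambda)\dg$ and $(60-10\lambda)\dg$. Call this piecewise affine map $f_\lambda$, normalized so that $f_1$ is the identity and $f_0$ sends vertices into $\Lambda$. The six sector angles always sum to $360\dg$, so the two banks of the slit ray differ by a translation $j(\lambda)$. We have $j(1)=0$. The translation $j(0)$ is a product of opposite $60\dg$ rotations about adjacent lattice points, so it is a unit vector $b\in\Lambda$.

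Let $\phi\in[0,1]$ be the angle from the slit ray, divided by $2\pi$. Let $\lambda$ be a function of $|x|$ that equals $1$ for $|x|\le1/\eps$ and then falls to $0$, with derivative at most $\eps/|x|$ in absolute value. The map $f_\lambda-\phi\,j(\lambda)$ is continuous across the slits. Its derivative is within $O(\eps)$ of that of $f_\lambda$ with $\lambda$ frozen. So it carries our triangulation to another one with the required shapes.

Far out, this new triangulation is given by $u(x)=x+\phi b$. In the new coordinate, $\phi-\arg(x)/2\pi$ is bounded and single-valued, with gradient $O(1/|x|)$. A cutoff at a large radius therefore replaces $\phi$ by $\arg(x)/2\pi$. Further out, replace the term $x$ by $A(|x|)x$, where $A(r)$ moves through $\mathcal A$ from the identity to $A$ at speed at most $\eps/r$. Composing with rotations of $\Lambda$ gives all six vectors $b$. This proves the claim.

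\medskip\noindent\emph{Step 2: a target for the derivative.}
We choose a field $\omega$ of linear maps on the polygon before it is enlarged. Divide each corner into equal sectors of an allowed angle, using short segments that we call rays. Near the corner, let $\omega$ be constant on each sector, sending the unit vectors along its sides to consecutive unit vectors of $\Lambda$. Along each bank of each ray, deform $\omega$ to a rotation while fixing its value on the direction of the ray. The two banks then agree at the tip. Do the same along the sides of the polygon.

In one circuit of the slit boundary, $\omega$ makes a whole number of sixth turns. An interior point with five or seven equally spaced rays, treated in the same way, contributes one sixth turn, of opposite sign in the two cases. Add enough such points to cancel the total. Then $\omega$ extends over the slit polygon as a Lipschitz field within $\eps$ of $\mathcal A$. These choices can be varied continuously with the polygon near any given one. By compactness, the estimates below are uniform over $\mathcal P$.

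\medskip\noindent\emph{Step 3: rounding.}
Fix a triangulation of the polygon that has the rays as edges. Enlarge it by $N$, and cut each triangle into $\lceil\sqrt N\rceil^2$ similar \emph{patches}. Slide the patch vertices on $\partial P$ to the nearest division points. On a patch, $\omega$ is within $O(N^{-1/2})$ of a constant.

For each patch edge $e$, choose a vector of $\Lambda$ within $O(1)$ of $\int_e\omega$. On a ray, take it along the corresponding lattice line. On $\partial P$, do the same, with length equal to the number of segments in $e$. Put $u=0$ at all patch vertices, and let $u$ be affine on each edge with the chosen increment.

The integral of $\omega$ around a patch is $O(1)$. Hence the increments around it sum to $b_1+\dots+b_m$, where the $b_i$ are unit vectors of $\Lambda$ and $m=O(1)$. Choose points $x_1,\dots,x_m$ in the patch at distance of order $\sqrt N$ from each other and from its boundary. Let $A$ be a value of $\omega$ on the patch. On the boundary,
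\[
u(x)-Ax-\sum_i\frac{\arg(x-x_i)}{2\pi}\,b_i
\]
lifts to a single-valued function with Lipschitz constant $O(N^{-1/2})$. Extend it over the patch with the same bound. This defines $u$ away from the $x_i$.

Cutoffs at distance of order $\sqrt N$ from $x_i$ now put $u$ exactly in the form~\eqref{e:core} about $x_i$. They change the derivative by $O(\eps+N^{-1/2})$, since additive constants are bounded modulo $\Lambda$. Step~1 fills in the disks about the $x_i$.

\medskip\noindent\emph{Step 4: symmetry.}
Work in a half or a quarter of the polygon. Along a mirror we allow two kinds of behavior. In the first, $\omega$ sends the mirror to a lattice line, as it does a ray. In the second, the mirror is the axis of the triangle $T(\theta)$ and is sent to an altitude line of the lattice. The first kind occurs at a corner with an even number of sectors. The second occurs at a corner with an odd number, and at the midpoint of a side. Where two mirrors cross, let $\omega$ be a rotation with one mirror of each kind. If the kind must change along a mirror, put a five-ray point there, with one ray on the mirror.

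In Step~3, choose the increments on mirror edges along the corresponding lines. Both kinds of line are mirrors of the lattice, so $u$ extends by reflection. Across a mirror of the second kind, its derivative changes by only $O(\eps)$.
\end{proof}

A \emph{$\delta$-mesh} is a triangulation of the plane with angles at most $90\dg-\delta$ and edge lengths in $[\delta,1/\delta]$. Suppose the plane is divided edge-to-edge into convex polygons from a compact family. We can apply Lemma~\ref{l:planar} to all faces, with the same $N$ and the same division of each shared side, and then shrink back by $N$. This refines the subdivision to a $\delta$-mesh, with $\delta$ depending only on the family.

\subsection{Layers and slabs}

Say that a mesh $\sigma$ \emph{follows} a mesh $\tau$ if each edge of the Voronoi diagram of $\tau$ is a union of edges of $\sigma$. In this case we build a \emph{layer} of height about $L$. Put $\tau$ at height zero, and raise each vertex of $\sigma$ until its distance from the nearest vertex of $\tau$ is $L$. Then form tetrahedra by joining
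\begin{enumerate}
\item each triangle of $\tau$ to its raised circumcenter;
\item each edge of $\tau$ to each raised edge of $\sigma$ on the dual Voronoi edge;
\item each vertex of $\tau$ to each raised triangle of $\sigma$ in its Voronoi cell.
\end{enumerate}

\begin{lemma}\label{l:layer}
If $\tau$ and $\sigma$ are $\delta$-meshes and $L$ is large in terms of $\delta$, the layer is an acute triangulation. Its top vertices have height $L-O(1/L)$.
\end{lemma}

\begin{proof}
Every edge from bottom to top has length $L$, so Lemma~\ref{l:test}(c) gives acuteness. Let $F^*$ be the Voronoi face dual to a simplex $F$ of $\tau$. For $0<t<1$, the polygons $(1-t)F+tF^*$ tile the plane; this is the mixed complex of Edelsbrunner~\cite{Ede}. So our tetrahedra would triangulate a slab if all top vertices had height exactly $L$. Lowering them by $O(1/L)$ changes no orientation.
\end{proof}

The top of a layer bulges, so two layers cannot be glued top to top. We put a flat slab between them. It has the combinatorial pattern of the slab in~\cite{ESU}, with heights chosen to suit a range of triangle shapes.

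\begin{lemma}\label{l:slab}
There is $\eps_0>0$ with the following property. Suppose each triangle of a planar triangulation $\sigma$ has sides within $\eps_0$ of those of some $2T(\theta)$, with $50\dg\le\theta\le75\dg$. Then the slab $|z|\le2.45$ has an acute triangulation that restricts to $\sigma$ on both boundary planes.
\end{lemma}

\begin{proof}
The construction is symmetric in $z=0$, and we describe the upper half. Over each vertex of $\sigma$ put a point $w$ at height $2.45$ and a point $v$ at height $0.45$. Over each circumcenter put a point $c$ at height $0.9$. At each edge midpoint put a point $m$ at height $0$.

From the prism over a triangle, cut off the three lower corners along the triangles $vmm'$. Each corner and its mirror image form a tetrahedron $v\bar vmm'$. What remains is convex, and we cone its faces from $c$. Its side faces are pentagons $ww'v'mv$. The cones on the two sides of a pentagon form a bipyramid, which we divide into five tetrahedra around $cc'$.

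By compactness it suffices to check strict inequalities for the exact shapes $2T(\theta)$. For these, every half side $a$ lies in $[0.845,1.22]$, and the circumradius $R$ lies in $[1.103,1.261]$. Each half altitude exceeds $0.76$, and each angle has cosine greater than $0.258$. The distance $p$ from the circumcenter to a side satisfies $p<a$ and $p^2<0.59$. Let $q$ denote a second such distance, and let $A,B,C$ be the angles. Lemma~\ref{l:test} settles six of the seven types:
\begin{center}
\begin{tabular}{|l|c|l|}
\hline
tetrahedron & test & inequalities\\
\hline
$ww'w''c$ & (a) & $pq<0.59<1.55^2\cdot0.258$\\
$mm'm''c$ & (a) & $R^2\cos A\cos B\cos C\le R^2/8<0.9^2$\\
$cc'ww'$ & (b) & $a<1.55$ and $pq<1.55^2$\\
$cc'wv$ & (b) & $1.55\cdot0.45<a^2$ and $pq<a^2$\\
$cc'vm$ & (b) & $0.45<a$ and $pq<0.63<0.81a^2/(a^2+0.45^2)$\\
$v\bar vmm'$ & (b) & the triangles of $\sigma$ are acute, and $0.45<0.76$\\
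\hline
\end{tabular}
\end{center}

It remains to treat $cvmm'$. Let $\beta,\gamma\in(0,1)$ be the cotangents of the angles opposite the sides containing $m,m'$, and put $\rho=R/0.9$, so that $1.5<\rho^2<2$. After a similarity,
\[
c=0,\quad v=(\rho,0,\tfrac12),\quad
m=\Bigl(\frac{\rho\beta^2}{1+\beta^2},\frac{\rho\beta}{1+\beta^2},1\Bigr),\quad
m'=\Bigl(\frac{\rho\gamma^2}{1+\gamma^2},\frac{-\rho\gamma}{1+\gamma^2},1\Bigr).
\]
The faces $cvm$, $cvm'$, $cmm'$ and $vmm'$ have inward normals
\begin{align*}
n_1&=(-1,\,-\beta-2/\beta,\,2\rho), & n_2&=(-1,\,\gamma+2/\gamma,\,2\rho),\\
n_3&=(1+\beta\gamma,\,\gamma-\beta,\,-\rho\beta\gamma), & n_4&=(-1-\beta\gamma,\,\beta-\gamma,\,-2\rho).
\end{align*}
Therefore
\begin{align*}
n_1\cdot n_2&=1+4\rho^2-(\beta+2/\beta)(\gamma+2/\gamma)<1+8-9=0,\\
n_3\cdot n_4&=2\rho^2\beta\gamma-(1+\beta^2)(1+\gamma^2)\le(2\rho^2-4)\beta\gamma<0,\\
n_1\cdot n_4&=(2\gamma/\beta-4\rho^2)+(2\beta\gamma-1-\beta^2),\\
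n_1\cdot n_3&=1+\beta^2-2\gamma/\beta-2(1+\rho^2)\beta\gamma .
\end{align*}
Put $r=\tan(\theta/2)$, so that $0.21<r^2<0.59$. Each of $\beta,\gamma$ is either $r$ or $(1-r^2)/2r$. Thus $\gamma/\beta<3$, and both brackets in $n_1\cdot n_4$ are negative. If $\gamma\ge\beta/2$, then $n_1\cdot n_3\le-\rho^2\beta^2$. Otherwise $\beta=r$ and $2\beta\gamma=1-r^2>0.41$, so
\[
n_1\cdot n_3<1.59-0.69-2.5\cdot0.41<0 .
\]
Exchanging $\beta$ and $\gamma$ handles $n_2\cdot n_3$ and $n_2\cdot n_4$.
\end{proof}

\begin{lemma}\label{l:bridge}
For every $\delta>0$ there are $\delta',H>0$ with the following property. Place any two $\delta$-meshes in horizontal planes whose distance lies in $[H,2H]$. They extend to a $\delta'$-acute triangulation of the slab between the planes, with edge lengths in $[\delta',1/\delta']$.

Suppose both meshes are symmetric in one vertical plane, or in two perpendicular ones, and these planes cut none of their triangles. Then the extension can be given the same symmetry, with the line common to two such planes covered by edges.
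\end{lemma}

\begin{proof}
Call the meshes $\tau$ and $\tau'$, and view them from above. First suppose they are \emph{separated}: no vertex of either Voronoi diagram lies within a fixed distance $\delta_1$ of an edge of the other. Then the faces of the overlay of the two diagrams are convex polygons from a compact family. Lemma~\ref{l:planar} gives a mesh $\sigma_1$ that follows both $\tau$ and $\tau'$.

The angles of a Voronoi diagram are the supplements of the angles of its mesh. For $\sigma_1$ they exceed $90\dg$, so they are $45\dg$-divisible. Lemma~\ref{l:planar} with $\alpha=45\dg$ gives a mesh $\sigma_2$ that follows $\sigma_1$ and has all angles below $80\dg$. Its Voronoi angles exceed $100\dg$, so they are $50\dg$-divisible. A third application gives a mesh $\sigma_3$ that follows $\sigma_2$ and, after scaling, satisfies the hypothesis of Lemma~\ref{l:slab}.

Now stack three layers, the slab, and three inverted layers:
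\[
\tau\ \to\ \sigma_1\ \to\ \sigma_2\ \to\ \sigma_3\quad\text{slab}\quad\sigma_3\ \leftarrow\ \sigma_2\ \leftarrow\ \sigma_1\ \leftarrow\ \tau' .
\]
The bulge of each layer displaces vertices of the next piece toward the middle by $O(1/L)$. Choose the heights from the middle outward, each so large that this next piece stays acute. The outermost heights can be increased freely, which gives every total height in some interval $[H,2H]$. All shapes come from compact families, and this gives $\delta'$.

In general, we find a mesh $\tau''$ separated from both $\tau$ and $\tau'$, and use two such stacks. Move the vertices of $\tau$ independently and uniformly in small disks of fixed radius. Consider the event that a circumcenter of $\tau''$ falls within $\delta_1$ of a given line. Its probability is $O(\delta_1)$, because the map from displacements to the circumcenter has rank two, uniformly. The event that the bisector of an edge of $\tau''$ passes within $\delta_1$ of a given point has probability $O(\sqrt{\delta_1})$, because it confines a squared distance from that point to an interval of length $O(\delta_1)$.

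We must avoid only events that involve nearby features, so each depends on at most a bounded number $d$ of the others. The Lov\'asz local lemma~\cite{EL} says that finitely many such events can all be avoided if each has probability at most $1/(4d)$. Compactness extends this to the whole plane.

In the symmetric case, make all choices symmetrically. Vertices on a mirror move along it, and a vertex on two mirrors stays fixed. No edge joins two different mirrors away from their crossing, since it would subtend a right angle at the vertex there. So each triangle has two vertices off the mirrors, or one such vertex and an edge along a mirror. In both cases two of its vertices can move across its circumcircle, and the estimates persist. The crossing is a vertex of every mesh in the stack, so the vertical line through it is covered by edges.
\end{proof}

\subsection{Curved slabs}

\begin{definition}
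A \emph{block} is a region of space diffeomorphic to $F\times[0,1]$, where $F$ is a surface that may have boundary and corners. Write $t$ for the second coordinate. The \emph{caps} are the surfaces $t=0$ and $t=1$, and the \emph{walls} are the smooth pieces of $\partial F\times[0,1]$. We require the walls to meet each other, and all level surfaces of $t$, at right angles.
\end{definition}

In a block we measure lengths in the metric $|\nabla t|^2dx^2$. This leaves angles unchanged and makes the levels of $t$ equidistant. A family of blocks is \emph{uniform} if, after magnification by $|\nabla t(x)|$ about any point $x$, a ball of fixed radius has a coordinate system that straightens the levels and walls, with uniform $C^3$ bounds on it and its inverse. A family built from finitely many compact local models, up to similarity, is uniform.

In a uniform family, every ball of radius $O(h)$ has a \emph{chart} in which $t$ is the height, its gradient lines are vertical, and the walls lie in at most two perpendicular vertical planes. The chart distorts distances by $O(h^2)$. A \emph{$\delta$-mesh at scale $h$} on a surface is a triangulation, respecting the boundary and corners, that appears in such charts as part of a $\delta$-mesh scaled by $h$. In space, we always join vertices by straight simplices.

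\begin{lemma}\label{l:block}
Given a uniform family of blocks and $\delta>0$, there is $\delta'>0$ such that for every small $\eta>0$ there are $\kappa,h_0>0$ with the following property. For $h<h_0$, any $\delta$-meshes at scale $h$ on the caps of a block extend to a triangulation of the block. Its edge lengths lie in $[\delta'h,h/\delta']$, and it restricts to $\delta'$-meshes at scale $h$ on the walls. It becomes $\kappa$-acute when certain vertices interior to the walls are pushed outward by $\eta h$.
\end{lemma}

\begin{proof}
Carry the mesh of one cap along the gradient lines to any other level. Its angles stay bounded away from zero, so Lemma~\ref{l:planar} refines it to a mesh at scale $h$ of uniform quality. Take $H$ from Lemma~\ref{l:bridge} for this quality, and put such meshes on levels whose spacings lie in $[Hh,2Hh]$. Between consecutive levels, perform the construction of Lemma~\ref{l:bridge}. Near the walls, reflect the meshes and use the symmetric version.

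We check that curvature does not interfere. Each step places new points on one vertex, edge or face of a diagram already built, using only a neighborhood of radius $O(h)$. Make each such choice once, in any chart containing that neighborhood. The local lemma is applied to the whole level surface, with each event defined in one chart. Two charts differ by an isometry and an error $O(h^2)$. This error cannot change which Voronoi edges cross, since the diagrams are separated by $\delta_1h$. It is also absorbed by the slack in the segment counts of Lemma~\ref{l:planar}, if we use nearest even integers. Thus, in every chart, the result is within $O(h^2)$ of an exact instance of the flat construction. For small $h$ it is uniformly acute, and adjacent tetrahedra lie on opposite sides of their common face.

Now discard what lies beyond the walls. A tetrahedron whose interior meets a mirror is symmetric in it. The reflection cannot exchange two pairs of vertices, as these would be coplanar. So it exchanges one pair $x,x'$ and fixes the other vertices $y,z$. No tetrahedron is cut by two mirrors, since their common line is covered by edges.

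Let $o$ be the point where $xx'$ crosses the wall. It is interior to the wall, and by Lemma~\ref{l:test}(b) the triangle $oyz$ is uniformly acute. This gives the meshes on the walls, independently of $\eta$. If we push $o$ outward by $\eta h$ to $o'$, the same test shows that $xo'yz$ is acute, with a margin depending on $\eta$. The errors $O(h^2)$ are negligible once $h$ is small in terms of $\eta$.
\end{proof}

Meshes of uniform quality exist at all small scales on any compact surface. To get one, subdivide a fixed smooth triangulation regularly and apply Lemma~\ref{l:planar}. For later use, let $\tau_h$ be such a mesh on the unit sphere. Applying Lemma~\ref{l:planar} again, let $\sigma_h$ be one that refines the spherical Voronoi diagram of $\tau_h$. Being inscribed and acute, both are locally Delaunay and bound convex polytopes. For small $h$, coning $\sigma_h$ from the center gives acute tetrahedra, by Lemma~\ref{l:test}(c).

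\subsection{Graded tilings}

Let $s$ be a positive $1$-Lipschitz function, and let $Z$ be a set with $|z-z'|\ge s(z)$ for all distinct $z,z'\in Z$. Let $Q$ be either all of space or a cube of side $D$. In the second case, assume that $Z$ lies in the concentric cube of side $D/5$, and that $D/10\le s\le D$ on $\partial Q$.

\begin{lemma}\label{l:cavity}
There are absolute constants $h,\delta>0$, with $h$ as small as we wish, such that the following region has a $\delta$-acute triangulation. Start with all of space if $Q=\R^3$, and otherwise with the polytope bounded by a copy of $\tau_h$ of radius $8D$, concentric with $Q$. Remove disjoint cavities, one for each $z\in Z$, bounded by copies of $\sigma_h$ centered at $z$ with radii between $\delta s(z)$ and $s(z)/4$.

The boundary triangles are not subdivided. If $Q=\R^3$, a tetrahedron containing $x$ has diameter between $\delta s(x)$ and $s(x)$. If $Q$ is a cube, there are $O(\int_Qs^{-3})$ tetrahedra.
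\end{lemma}

\begin{proof}
We cut the region into blocks and balls. A block accepts given meshes on its caps but dictates the meshes on its walls. So we arrange that every wall lies on a cap of a block that is treated later.

\medskip\noindent\emph{Step 1: a scaffold.}
Fix a small $\eps$, and divide $Q$ into the maximal dyadic cubes whose side is at most $\eps$ times the value of $s$ at the center. Touching cubes have sides within a factor of two. Cone each minimal square from its center, and then each cube from its center. The resulting tetrahedra have finitely many shapes, independent of $\eps$.

For each $z\in Z$, move the nearest vertex to $z$ by a displacement that tapers linearly to zero at distance $s(z)/10$. These displacements have disjoint supports and Lipschitz constant $O(\eps)$, so the shapes stay nondegenerate. Finally, round the coordinates of each vertex to multiples of $2^{-k}$ times the side of its smallest adjacent cube, where $k$ is a large constant. Vertices on $\partial Q$ do not move.

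Call the result the \emph{scaffold}. Its neighborhoods of any fixed combinatorial radius have finitely many types, up to translation and scaling. There are also finitely many possibilities along $\partial Q$. In the next two steps we make each choice once for each type.

\medskip\noindent\emph{Step 2: balls and handles.}
Put a ball about each scaffold vertex and each incenter. The radii are a small constant times the local cube size. Give each ball a \emph{collar}, extending to twice its radius. We take $k$ so large that each $z$ is within a quarter radius of the center of its ball. If $Q$ is a cube, count the exterior of the sphere of radius $4D$ as one more ball, with its collar between radii $2D$ and $4D$.

Join the vertex balls by the scaffold edges. Join the other balls by dual arcs, one through each triangle, running straight from each incenter to the centroid of the triangle, with the bend smoothed. For triangles on $\partial Q$, the arc continues radially to the outer ball. All arcs cross the collars radially.

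A thin tube about an arc has orthogonal coordinates $(\rho,\varphi,\zeta)$, with $0\le\rho\le6$, an angle $\varphi$, and $0\le\zeta\le3$, such that the levels $\zeta\in[0,1]$ and $\zeta\in[2,3]$ lie on the concentric spheres of the two collars. On the curved part of the arc, use polar coordinates in a parallel normal frame, and let $\zeta$ depend on arc length. On the straight ends, let $\zeta$ interpolate, with rotational symmetry, to a function of distance from the center of the ball. Keep $\rho$ and $\varphi$ constant along its gradient lines.

In these coordinates we form the following blocks. Orthogonality gives the required right angles.
\begin{itemize}
\item The \emph{rod} is $\rho\le1$, with $t=\zeta/3$.
\item The \emph{sleeve} is $1\le\rho\le2$, with $t=\rho-1$.
\item The \emph{ring} is $2\le\rho\le4$ with a notch removed from its outer side. In the $(\rho,\zeta)$-plane, the notch is bounded by a smooth U-shaped curve in $\rho\ge3$ that agrees with $\zeta=1$ and $\zeta=2$ for $\rho\ge3.5$. We cut the ring into two halves, each with $t$ linear in $\varphi$.
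\item The two \emph{gaskets} are $4\le\rho\le5$ with $\zeta\in[0,1]$ or $\zeta\in[2,3]$, and $t=\rho-4$.
\item The \emph{plate} of a ball is its collar with the parts $\rho<5$ of all tubes removed, and with $t$ linear in the radius.
\end{itemize}

\noindent\emph{Step 3: the rest of space.}
The balls and these blocks form two regions with smooth boundary. They are regular neighborhoods of the edge graph of the scaffold and of its dual graph. As in the usual Heegaard splitting of a triangulated manifold, the region $M$ between them is a product. It meets each scaffold triangle in an annulus. It meets each tetrahedron, and the exterior of $Q$, in the product of an interval with a sphere with holes. Choose the product coordinate $t$ first near the annuli, and then extend it over these pieces. This makes $M$ a block without walls.

Inside each ball choose a sphere of half the radius. Center it at $z$ if the ball belongs to a point $z\in Z$, and make it concentric otherwise. For the outer ball, use the sphere of radius $8D$. The \emph{shell} between the two spheres is also a block without walls. The shells form a compact family up to similarity, and everything else has finitely many local models. So all our blocks, for all inputs, form one uniform family. Within $Q$, $|\nabla t|$ is comparable to $1/s$.

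\medskip\noindent\emph{Step 4: triangulation.}
Apply Lemma~\ref{l:block} in three rounds.
\begin{enumerate}
\item Triangulate the rods, rings and plates. Choose their cap meshes freely, making them agree where two half rings meet.
\item Triangulate the sleeves and gaskets. Their caps are walls from the first round.
\item Triangulate $M$ and the shells. Use $\tau_h$ on the outermost sphere and $\sigma_h$ on the half-radius spheres. Every other cap is a smooth surface already covered by caps and walls from earlier rounds, whose meshes agree along their common curves.
\end{enumerate}
The quality of the wall meshes does not depend on $\eta$. So we can first fix the qualities for all three rounds. The third round has no walls and has a fixed margin of acuteness. Choose $\eta$ for the second round so small that its pushes use less than half of this margin. Then choose $\eta$ for the first round so small that both later rounds stay acute. Finally choose $h$.

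Cone each copy of $\sigma_h$ that does not belong to a point of $Z$. If we also cone the others, the gluing criterion applies, since points near the center of a ball are covered once. So the tetrahedra form a triangulation. Their diameters are comparable to $s$ within $Q$, and to $D$ outside it, which gives the size bounds.
\end{proof}

Coning the cavities answers Problem~\ref{p:graded}.

\begin{theorem}\label{t:graded}
There is an absolute constant $\delta>0$ with the following property. Let $s:\R^3\to(0,\infty)$ be $1$-Lipschitz, and let $Z$ satisfy $|z-z'|\ge s(z)$ for distinct $z,z'\in Z$. Then $\R^3$ has a triangulation with $Z$ among its vertices and all dihedral angles in $[2\delta,90\dg-\delta]$, in which every tetrahedron containing a point $x$ has diameter between $\delta s(x)$ and $s(x)$. \qed
\end{theorem}

\subsection{Triangulations of linear size}

A graded mesh spends tetrahedra on every scale between the diameter of a cluster and its distance from the other points. A spherical version of our layer crosses all these scales at once. From now on $h$ is fixed and small.

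\begin{lemma}\label{l:jump}
For all large $R$, the region between $\tau_h$ and $R\sigma_h$ has an acute triangulation with no new vertices, once the vertices of $R\sigma_h$ have been moved by $O(1)$.
\end{lemma}

\begin{proof}
Move each vertex of $R\sigma_h$ radially until its distance from the nearest vertex of $\tau_h$ is $R$. Form the three kinds of tetrahedra used in a layer. Bisecting planes of vertices of $\tau_h$ pass through the origin, so all edges from the inner surface to the outer one have length $R$. The outer simplices have diameter $O(hR)$, so Lemma~\ref{l:test}(c) gives acuteness.

The spherical Voronoi diagram of $\tau_h$ is the normal fan of the inner polytope. The exterior of a convex polytope is tiled by the sums of its faces with their normal cones. As $R\to\infty$, our tetrahedra converge to the cells of a subdivision of this tiling. Hence, for large $R$, neighbors lie on opposite sides of their common face.
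\end{proof}

Let $X$ have $n\ge2$ points, and let $K\ge10$ be a constant to be chosen. A nonempty set $Y\subseteq X$ is a \emph{cluster} if its distance from $X\setminus Y$ is at least $K\operatorname{diam}Y$. Singletons and $X$ itself are clusters. Two clusters are nested or disjoint, since otherwise each would have at least $K$ times the diameter of the other. So the clusters form a tree with fewer than $2n$ nodes. Choose a representative point in each cluster.

For a cluster $Y$ with at least two points, let $Z$ be the set of representatives of its children. Let $s(x)$ be the distance from $x$ to the second nearest point of $Z$. Let $Q$ be the cube of side $10\operatorname{diam}Y$ centered at the representative of $Y$. These data satisfy the hypotheses of Lemma~\ref{l:cavity}.

\begin{lemma}\label{l:count}
We have $\int_Qs^{-3}=O(|Z|)$, with a constant depending only on $K$.
\end{lemma}

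\begin{proof}
Choose nested sets $\dots\supseteq Z_j\supseteq Z_{j+1}\supseteq\dots$, where $Z_j$ is a maximal $2^j$-separated subset of $Z$. Call a pair $(z,j)$ \emph{active} if $z\in Z_j$ and at least two points of $Z$ lie within $5\cdot2^j$ of $z$. If $2^j\le s(x)<2^{j+1}$, then $x$ is within $3\cdot2^j$ of some $z$ with $(z,j)$ active. The scales with $2^j\ge(\operatorname{diam}Y)/12$ contribute $O(1)$ to the integral. So it suffices to count active pairs at smaller scales.

For such a pair, we claim that some point of $Z$ has distance from $z$ between $5\cdot2^j$ and $20K2^j$. Suppose not, and let $Y'$ be the union of the children represented within $5\cdot2^j$ of $z$. There are at least two of them, so each has diameter at most $10\cdot2^j/K\le2^j$. Thus $Y'$ lies within $6\cdot2^j$ of $z$. Any other child has its representative at a distance $d\ge20K2^j$ from $z$, and has diameter at most $d/K$. It is therefore more than $12K2^j$ away from $Y'$. Points outside $Y$ are at least $K\operatorname{diam}Y$ away. So $Y'$ is a cluster containing two children of $Y$, which forces $Y'=Y$. This contradicts $12\cdot2^j<\operatorname{diam}Y$.

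It follows that $Z_j$ contains a point $z'\ne z$ within $21K2^j$ of $z$. Fix $k$ with $2^k>21K$. One of $z,z'$ lies in $Z_j\setminus Z_{j+k}$, and we charge the pair to it. Each point is charged at no more than $k$ scales, and $O(K^3)$ times at each.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{t:linear}
Every set of $n$ points in $\R^3$ is contained in the vertex set of an acute triangulation of a convex polytope with $O(n)$ tetrahedra.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{l:cavity} to each cluster with at least two points. Fill the cavity of a singleton child by coning from its point.

A larger child $Y$ has its own triangulation, bounded by a copy of $\tau_h$ of radius $80\operatorname{diam}Y$. Its cavity in the parent is concentric with this copy and has radius at least $\delta K\operatorname{diam}Y$. The constants $h$ and $\delta$ do not depend on $K$. So for large $K$, Lemma~\ref{l:jump} fills the gap with a fixed number of acute tetrahedra. It moves the vertices of the cavity by a fraction $O(1/K)$ of its radius, which leaves the parent's tetrahedra acute.

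The pieces fit together into an acute triangulation of the polytope belonging to $X$. The sets $Z$ have total size less than $2n$, so by Lemma~\ref{l:count} there are $O(n)$ tetrahedra.
\end{proof}

\section{Evaluation of the constructions}\label{s:eval}

The size in Theorem~\ref{t:linear} is optimal up to a constant factor. Its angles can come arbitrarily close to $90\dg$, but only in the layers of Lemma~\ref{l:jump}. By~\cite{BCER}, some such degeneration is unavoidable.

If we prefer uniform angles, we can apply Lemma~\ref{l:cavity} once, with $Z=X$ and with $s$ the distance to the second nearest point of $X$. This gives a $\delta$-acute triangulation with $O(\int_Qs^{-3})$ tetrahedra. That is the order of size of the octree meshes that are optimal under a bound on aspect ratio alone~\cite{BEG,MV}. For point sets, then, acuteness costs only a constant factor.

The constructions of Section~\ref{s:cons} are not practical as they stand. Their constants come from compactness arguments and would be very large, and we have not analyzed their running time. They also choose their own outer polytope, which is larger than the convex hull of the input. We close with some questions.
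\begin{enumerate}
\item How large can $\delta$ be in Theorem~\ref{t:graded}? Is there a short explicit list of acute templates for a balanced octree?
\item Can the convex hull of $n$ points itself be triangulated with polynomially many acute tetrahedra, keeping the points as vertices?
\item How hard is it to decide whether a point set has a nonobtuse triangulation without added vertices? The vertices of a cube show that uniqueness fails once right angles are allowed.
\end{enumerate}

\end{document}
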